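\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{kanekoconjecture}{Kaneko's Interlacing Conjecture}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}

\newcommand{\za}{\mathtt{0}}
\newcommand{\zb}{\mathtt{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Xcal}{\mathcal{X}}
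\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Kaneko's interlacing conjecture]
{Kaneko's interlacing conjecture\\ over the tree of Christoffel words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cycle integral, modular $j$-function, Markoff tree, Christoffel word, balance}
\subjclass[2020]{Primary 11F03; Secondary 11J06, 68R15}

\begin{abstract}
The value $\val(\xi)$ of the modular $j$-function at a real quadratic number
$\xi$ is the mean of $j$ along the closed geodesic of $\xi$. Kaneko (2009)
conjectured that, on the Markoff tree, the real and imaginary parts of each
value lie between those of its two parents, the imaginary part at the root
excepted. We prove this conjecture. Indexing the Markoff irrationalities by
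Christoffel words, we show that the real part of $\val$ is a strictly increasing
function of the slope, and that the imaginary part strictly increases up to
slope $1/2$ and strictly decreases afterwards. In particular, only the Markoff
numbers $1$ and $2$ give real values. The same holds for every nonconstant
modular function which is real and increasing on the arc from $e^{i\pi/3}$ to
$i$. The proof determines the sign of the change of a cycle integral under a
flip $\mathtt{01}\mapsto\mathtt{10}$, following an idea used by Labb\'e and
Lapointe for $q$-Markoff numbers.
\end{abstract}

\maketitle

\section{Introduction}

The Christoffel words over $\{\za,\zb\}$ are the two letters and the words $uv$,
where $u.v$ is a node of the binary tree with root $\za.\zb$ in which the
children of $u.v$ are $u.uv$ and $uv.v$. We call $u$ and $v$ the \emph{parents}
of $uv$. The \emph{slope} of a nonempty word $w$ is $\alpha(w)=|w|_\zb/|w|$, the
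proportion of $\zb$'s in $w$. The slope is a bijection from Christoffel words to
$\Q\cap[0,1]$.

Let $\mu:\{\za,\zb\}^*\to\SL_2(\Z)$ be the monoid homomorphism given by
\[
\mu(\za)=TV=\begin{pmatrix}2&1\\1&1\end{pmatrix},\quad
\mu(\zb)=T^2V^2=\begin{pmatrix}5&2\\2&1\end{pmatrix},\quad\text{where }
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
V=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
For a nonempty word $w$, let $\xi_w$ be the attracting fixed point of $\mu(w)$.
Its continued fraction is periodic, and a period is obtained from $w$ by the
substitution $\za\mapsto 1,1$ and $\zb\mapsto 2,2$. When $w$ is a Christoffel
word, $\mu(w)_{12}$ is a Markoff number and $\xi_w$ is called a \emph{Markoff
irrationality}. By Markoff's theorem, these numbers represent the
$\GL_2(\Z)$-classes of irrationals with Lagrange number less than $3$, see
\cite{Reu19}. The tree above is thus the Markoff tree.

\subsection{Values of modular functions at real quadratics}

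Let $f$ be an $\SL_2(\Z)$-invariant holomorphic function on the upper half-plane.
If $A\in\SL_2(\Z)$ is hyperbolic, with attracting fixed point $\xi$ and repelling
fixed point $\xi'$, put
\[
I_f(A)=\int_{\tau_0}^{A\tau_0}f(\tau)
\left(\frac1{\tau-\xi'}-\frac1{\tau-\xi}\right)d\tau
\qquad\text{and}\qquad
\val_f(\xi)=\frac{I_f(A)}{I_1(A)}.
\]
The \emph{cycle integral} $I_f(A)$ does not depend on $\tau_0$. The number
$I_1(A)$ is the length of the closed geodesic of $A$ on the modular surface, and
$\val_f(\xi)$ is the mean of $f$ along it. These values were introduced by Kaneko
\cite{Kan09} and by Duke, Imamo\={g}lu and T\'oth \cite{DIT11} as real quadratic
analogs of singular moduli. We write $\val_f(w)$ for $\val_f(\xi_w)$, and $\val$
for $\val_j$.

The function $\val$ is $\SL_2(\Z)$-invariant and
$\val(-\xi)=\overline{\val(\xi)}$ \cite{Kan09}. Hence, up to complex conjugation,
its values at the irrationals with Lagrange number less than $3$ are the numbers
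$\val(w)$ with $w$ a Christoffel word. Here are a few of them, rounded and sorted
by slope.
\[
\begin{array}{c|ccccc}
w&\za&\za\za\zb&\za\zb&\za\zb\zb&\zb\\ \hline
\mu(w)_{12}&1&13&5&29&2\\
\Re\val(w)&706.32&708.26&708.91&709.30&709.89\\
\Im\val(w)&0&0.23&0.27&0.17&0
\end{array}
\]
From such computations, Kaneko \cite[\S3]{Kan09} observed that only $\val(\za)$
and $\val(\zb)$ seem to be real. He also proposed the following, which we state in
terms of words.

\begin{kanekoconjecture}
For every node $u.v$ of the tree, $\Re\val(uv)$ lies between $\Re\val(u)$ and
$\Re\val(v)$. For every node other than the root, $\Im\val(uv)$ lies between
$\Im\val(u)$ and $\Im\val(v)$.
\end{kanekoconjecture}

Bengoechea and Imamo\={g}lu \cite{BI19} proved that the values converge along each
branch of the tree, and that they interlace on a branch beyond some depth
depending on the branch. Bengoechea \cite{Ben22} gave asymptotic bounds for the
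real and imaginary parts. Bengoechea, Herrero and Imamo\={g}lu \cite{BHI25a}
showed that $\Re I_j$, divided by the length of the word in $T$ and $V$, is
monotone and convex in the Farey parametrization of the tree. They pointed out
that the conjecture does not follow, since the normalized geodesic length varies
in the same direction. In \cite{BHI25b} they proved that
$\val(\za)\le\Re\val(w)\le\val(\zb)$ for all Christoffel words $w$, an inequality
predicted by the conjecture. To our knowledge, the conjecture was open for both
the real and the imaginary part, and the sign of $\Im\val(w)$ was not known in
general. See \cite{Mat26} for a recent account of Kaneko's other questions.

\subsection{Main results}

We call $f$ \emph{admissible} if it is a nonconstant $\SL_2(\Z)$-invariant
holomorphic function on the upper half-plane such that $\psi\mapsto f(e^{i\psi})$
is real and nondecreasing on $[\pi/3,\pi/2]$. A hypothesis of this kind was
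introduced in \cite{BHI25b}. The function $j$ is admissible, since it increases
from $0$ to $1728$ on this arc.

\begin{maintheorem}\label{thm:main}
Let $f$ be admissible. Then $\val_f(\za)$ and $\val_f(\zb)$ are real, and for all
Christoffel words $u,v$ with $\alpha(u)<\alpha(v)$ we have
\begin{enumerate}
\item $\Re\val_f(u)<\Re\val_f(v)$;
\item $\Im\val_f(u)<\Im\val_f(v)$ if $\alpha(v)\le\frac12$;
\item $\Im\val_f(u)>\Im\val_f(v)$ if $\alpha(u)\ge\frac12$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor:interlacing}
Kaneko's Interlacing Conjecture holds, with strict inequalities, for $j$ and for
every admissible function.
\end{maincorollary}

The next corollary confirms Kaneko's observation on real values. It also shows
that $j$ separates the Markoff irrationalities.

\begin{maincorollary}\label{cor:nonreal}
Let $f$ be admissible. The map $w\mapsto\Re\val_f(w)$ is injective on Christoffel
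words. If $w$ is a Christoffel word other than $\za$, $\zb$ and $\za\zb$, then
$0<\Im\val_f(w)<\Im\val_f(\za\zb)$.
\end{maincorollary}

The proof also gives a characterization of Christoffel words by modular functions.

\begin{maintheorem}\label{thm:extremal}
Let $f$ be admissible. Among the nonempty words with a given number of $\za$'s and
a given number of $\zb$'s, those maximizing $\Im\val_f$ are exactly the conjugates
of a power of a Christoffel word.
\end{maintheorem}

Our starting point is the method of Labb\'e and Lapointe \cite{LL22}, which builds
on \cite{LR21}. They compare $q$-Markoff numbers by joining two words through
flips $\wt u\,\za\zb\,v\mapsto\wt u\,\zb\za\,v$. A context which is symmetric
around the flip drops out of the computation, and what is left has a definite sign
\cite[Lemma~3.4 and Proposition~3.2]{LL22}. Flips were also used in \cite{LPTV21}
to prove Aigner's conjectures. Cycle integrals are not entries of matrix products,
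so the matrix identity of \cite{LL22} is not available. We show that its
consequence survives for five real quantities built from cycle integrals and
geodesic lengths. For each of them, the flip $\za\zb z\mapsto\zb\za z$ of a cyclic
word has no effect if $z$ is a palindrome. Otherwise, the sign of its effect is
decided by the first position where $z$ differs from its reversal. The words that
no flip improves have the Markoff property, so they are balanced. This gives
convexity in the slope, from which Theorem~\ref{thm:main} is deduced.

The sign is obtained from a twist condition and an exchange of suffixes. This
device comes from Aubry--Mather theory \cite{AL83}, and related conditions appear
in Sturmian optimization \cite{BM02,JP18}. The numerical inequalities that we need
involve only elementary functions at explicit quadratic numbers. No numerical
value of $j$ or of $\val$ is used.

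Section~\ref{sec:energy} recalls the Markoff property and writes cycle integrals as
sums over the letters of a word. Flips are studied in Section~\ref{sec:flips}. The
theorems and their corollaries are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:conclusion} discusses what remains open. The appendix contains
the estimates behind the twist condition.

\section{Balanced sequences and cycle integrals}\label{sec:energy}

\subsection{The Markoff property}

We write $\wt w$ for the reversal of $w$, and $<$ for the lexicographic order on
words of equal length and on right-infinite sequences. A sequence
$s\in\{\za,\zb\}^\Z$ has the \emph{Markoff property} if $y\le x$ for each
factorization $s=\wt x\,\za\zb\,y$, and $y\ge x$ for each factorization
$s=\wt x\,\zb\za\,y$. It is \emph{balanced} if the numbers of $\zb$'s in any two
factors of equal length differ by at most one.

\begin{theorem}[{\cite[Theorems~3.1 and~6.1]{Reu06}}]\label{thm:markoff}
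A sequence in $\{\za,\zb\}^\Z$ has the Markoff property if and only if it is
balanced. A periodic balanced sequence is the biinfinite repetition of a
Christoffel word.
\end{theorem}

The \emph{Parikh vector} of $w$ is $(|w|_\za,|w|_\zb)\in\N^2$, where
$\N=\{0,1,2,\dots\}$. For $\bx\in\N^2\setminus\{0\}$, let $w_\bx$ be the unique
power of a Christoffel word with Parikh vector $\bx$, and put
$\alpha(\bx)=\alpha(w_\bx)$. Note that $w_{n\bx}=w_\bx^n$. By
Theorem~\ref{thm:markoff}, if $w$ has Parikh vector $\bx$ and
${}^\infty w^\infty$ has the Markoff property, then $w$ is conjugate to $w_\bx$.

\subsection{Potentials and energies}

Let
\[
J=\Big[\tfrac{3-\sqrt5}{2},\ \sqrt2-1\Big],\qquad
N_\za(t)=\frac1{3-t},\qquad N_\zb(t)=\frac{2+t}{5+2t}.
\]
For a letter $c$, the map $N_c$ is the M\"obius transformation of
$V^2\mu(c)V^{-2}$. The left end of $J$ is fixed by $N_\za$ and the right end by
$N_\zb$. On $J$ we have
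\begin{equation}\label{eq:contraction}
0<N_\za'<0.15\qquad\text{and}\qquad 0<N_\zb'<0.031.
\end{equation}
So both maps send $J$ into itself, and $\max N_\za(J)<0.39<0.41<\min N_\zb(J)$. Put
$N_w=N_{w_1}\circ\dots\circ N_{w_n}$ for $w=w_1\cdots w_n$. It follows that
\begin{equation}\label{eq:order}
|v|=|v'|\ \text{ and }\ v<v'\quad\Longrightarrow\quad\max N_v(J)<\min N_{v'}(J).
\end{equation}
For $w$ nonempty, let $t_w$ be the fixed point of $N_w$ in $J$. Thus $t_w=V^2\xi_w$.

\begin{definition}
A \emph{potential} is a pair $h=(h_\za,h_\zb)$ of $C^1$ functions $J\to\C$. We
extend it to all words by the rule $h_{uv}=h_u\circ N_v+h_v$, the empty word being
sent to $0$. For $w$ nonempty, put
\[
h[w]=h_w(t_w)\qquad\text{and}\qquad E_h(w)=h[w]+h[\wt w].
\]
We call $E_h(w)$ the \emph{energy} of $w$.
\end{definition}

If $w^{(k)}=w_{k+1}\cdots w_nw_1\cdots w_k$, then
\begin{equation}\label{eq:birkhoff}
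h[w]=\sum_{k=1}^n h_{w_k}(t_{w^{(k)}}).
\end{equation}
Hence $h[w]$ depends only on the conjugacy class of $w$, and $h[w^m]=m\,h[w]$. The
energy is linear in $h$. By \eqref{eq:contraction}, the derivatives $h_w'$ are
bounded uniformly in $w$. Therefore
\begin{equation}\label{eq:bounded}
h_w(t)=h[w]+O(1)\qquad\text{and}\qquad E_h(uv)=E_h(u)+E_h(v)+O(1),
\end{equation}
with constants depending only on $h$.

For example, let $\ell_c=-\frac12\log N_c'$, that is, $\ell_\za(t)=\log(3-t)$ and
$\ell_\zb(t)=\log(5+2t)$. By the chain rule, $\ell[w]$ is the logarithm of the
largest eigenvalue of $\mu(w)$. Since $\mu(\wt w)$ is the transpose of $\mu(w)$,
the energy
\[
L(w):=E_\ell(w)=I_1(\mu(w))
\]
is the length of the geodesic.

\subsection{Cycle integrals as energies}

Write $\mu(w)=G_1\cdots G_m$ with $G_k\in\{T,V\}$. Let $\xi_k>0$ and $\xi_k'<0$ be
the attracting and repelling fixed points of the rotation
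$G_{k+1}\cdots G_mG_1\cdots G_k$, and let $X(w)$ be the multiset
$\{\xi_1,\dots,\xi_m\}$. Transposition reverses a product and exchanges $T$ with
$V$, so it sends the rotations of $\mu(w)$ to those of $\mu(\wt w)$. The attracting
fixed point of the transpose of the $k$-th rotation is $-1/\xi'_k$. Hence
\begin{equation}\label{eq:reversal}
X(\wt w)=\{-1/\xi_1',\dots,-1/\xi_m'\}.
\end{equation}
Consider the two sets of functions of $t\in J$
\[
\Xcal_\za=\Big\{\frac1{1-t},\ \frac1{2-t}\Big\}
\qquad\text{and}\qquad
\Xcal_\zb=\Big\{t,\ 1+t,\ 2+t,\ \frac{2+t}{3+t}\Big\}.
\]

\begin{lemma}\label{lem:points}
Let $\varphi:(0,\infty)\to\C$ be $C^1$ and let
$h_c=\sum_{\chi\in\Xcal_c}\varphi\circ\chi$ for $c\in\{\za,\zb\}$. Then
$h[w]=\sum_{\xi\in X(w)}\varphi(\xi)$ for every nonempty word $w$.
\end{lemma}

\begin{proof}
In the cyclic product $\mu(w)$, move the last factor $V$ of each letter to the
beginning of the next letter. The product is then cut into blocks, $VT$ for each
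$\za$ and $VTTV$ for each $\zb$. The rotation which starts just after the block of
$w_k$ is $V\mu(w^{(k)})V^{-1}$. Its attracting fixed point is $y=V^{-1}t=t/(1-t)$,
where $t=t_{w^{(k)}}$. So the rotations which start at a factor of this block have
attracting fixed points $Ty$, $VTy$ if $w_k=\za$, and $Vy$, $TVy$, $T^2Vy$, $VT^2Vy$
if $w_k=\zb$. These are the numbers $\chi(t)$ with $\chi\in\Xcal_{w_k}$, and we
conclude by \eqref{eq:birkhoff}.
\end{proof}

The map $\zeta(\tau)=\frac{1+i\tau}{\tau+i}$ sends the upper half-plane onto the unit
disk. It satisfies $\zeta(-1/\tau)=-\zeta(\tau)$ and
$\zeta(e^{i\psi})=\tan(\frac\pi4-\frac\psi2)$. So the arc of the unit circle from
$e^{2\pi i/3}$ to $e^{\pi i/3}$ is sent to the segment from $-r_0$ to $r_0$, where
\[
r_0=2-\sqrt3,\qquad r_0^2=0.07179\ldots
\]
For $\xi>0$ we have $\zeta(\xi)=e^{i\theta(\xi)}$ with
$\theta(\xi)=2\arctan\xi-\frac\pi2$. In particular $\theta(1/\xi)=-\theta(\xi)$.

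For $r\in[0,r_0]$ and $|\eta|\le1$, let
\[
P_r(\eta)=\sum_{n\ge1}b_n\frac{\eta^{2n+1}}{2n+1},
\qquad\text{where}\qquad b_n=\sum_{k=0}^{n-1}r^{2k}r_0^{2(n-1-k)}.
\]
Since $0\le b_n\le nr_0^{2n-2}$, we have
\begin{equation}\label{eq:coefficients}
b_1=1,\qquad 0\le b_2\le0.144,\qquad
\sum_{n\ge3}b_n\le\frac1{(1-r_0^2)^2}-1-2r_0^2<0.018.
\end{equation}
Comparing power series gives
\begin{align}
\artanh(r\eta)&=\frac r{r_0}\artanh(r_0\eta)-r(r_0^2-r^2)P_r(\eta),\label{eq:artanh}\\
F_r(\eta):=\eta P_r'(\eta)&=\frac{\eta^3}{(1-r_0^2\eta^2)(1-r^2\eta^2)}.\label{eq:F}
\end{align}
Let $p$ be the potential, depending on $r$, that Lemma~\ref{lem:points} attaches to
$\varphi=P_r\circ\zeta$. Its energy is
\[
Z_r(w):=E_p(w)=\sum_{\xi\in X(w)}P_r(\zeta(\xi))+\sum_{\xi\in X(\wt w)}P_r(\zeta(\xi)).
\]
The next proposition separates the role of $f$ from that of $w$. The first step of
its proof is the decomposition of Bengoechea and Imamo\={g}lu
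\cite[Lemma~4.1]{BI20}.

\begin{proposition}\label{prop:average}
Let $f$ be admissible. There are a real number $v_f$ and a continuous function
$\omega\ge0$ on $[0,r_0]$, not identically zero, such that for every nonempty word $w$,
\[
\Re\val_f(w)=v_f-\int_0^{r_0}\frac{\Re Z_r(w)}{L(w)}\,\omega(r)\,dr
\qquad\text{and}\qquad
\Im\val_f(w)=\int_0^{r_0}\frac{\Im Z_r(w)}{L(w)}\,\omega(r)\,dr.
\]
\end{proposition}

\begin{proof}
Take $\tau_0=e^{2\pi i/3}$, so that $T\tau_0=V\tau_0=e^{\pi i/3}$. The images of the
arc from $\tau_0$ to $e^{\pi i/3}$ under the matrices $G_1\cdots G_k$, $0\le k<m$,
form a path from $\tau_0$ to $\mu(w)\tau_0$. The form
$d\log\frac{\tau-\xi'}{\tau-\xi}$ is unchanged when one M\"obius transformation is
applied to $\tau$, $\xi$ and $\xi'$. We pull each piece back to the arc, and then
apply $\zeta$. With $g=f\circ\zeta^{-1}$, this gives
\[
I_f(\mu(w))=\sum_{k=1}^m\int_{-r_0}^{r_0}g(\eta)
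\left(\frac1{\zeta(\xi_k)-\eta}+\frac1{\zeta(-1/\xi_k')+\eta}\right)d\eta .
\]
The function $g$ is even, because $f(-1/\tau)=f(\tau)$. By \eqref{eq:reversal},
\begin{equation}\label{eq:decomposition}
I_f(\mu(w))=\sum_{\xi\in X(w)}\Phi_f(\zeta(\xi))+\sum_{\xi\in X(\wt w)}\Phi_f(\zeta(\xi)),
\qquad\text{where}\quad
\Phi_f(\sigma)=\int_{-r_0}^{r_0}\frac{g(\eta)\,d\eta}{\sigma-\eta}.
\end{equation}
For $|\sigma|=1$, an integration by parts yields
\[
\Phi_f(\sigma)=2\int_0^{r_0}\frac{g(r)\,\bar\sigma\,dr}{1-r^2\bar\sigma^2}
=2g(r_0)\artanh(r_0\bar\sigma)-2\int_0^{r_0}g'(r)\artanh(r\bar\sigma)\,dr .
\]
In particular $\Phi_1(\sigma)=2\artanh(r_0\bar\sigma)$. Using \eqref{eq:artanh}, we obtain
\[
\Phi_f(\sigma)=v_f\,\Phi_1(\sigma)-\int_0^{r_0}\overline{P_r(\sigma)}\,\omega(r)\,dr,
\]
with $v_f=\frac1{r_0}\int_0^{r_0}g(r)\,dr$ and $\omega(r)=-2r(r_0^2-r^2)g'(r)$. As $f$
is admissible, $g$ is real, nonincreasing and nonconstant on $[0,r_0]$. So $v_f$ and
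$\omega$ are as required. Now apply \eqref{eq:decomposition} to $f$ and to $1$, and
divide by $L(w)$.
\end{proof}

\section{Decreasing the energy by flips}\label{sec:flips}

\begin{definition}
A real-valued potential $h$ is \emph{twisted} if there is $\delta>0$ such that
$h_{v\zb}'(t)-h_{u\za}'(t)\ge\delta$ for all words $u,v$ and all $t\in J$.
\end{definition}

This section proves two propositions. The first is the counterpart for energies of
\cite[Proposition~3.2]{LL22}. The second shows that it applies to cycle integrals.

\begin{proposition}\label{prop:flip}
Let $h$ be a twisted potential and let $z\in\{\za,\zb\}^*$. Then
$E_h(\za\zb z)-E_h(\zb\za z)$ is positive if $z>\wt z$, zero if $z=\wt z$, and
negative if $z<\wt z$.
\end{proposition}

\begin{proposition}\label{prop:five}
Let $\kappa=3.2$. For every $r\in[0,r_0]$, the five potentials
\[
\ell,\qquad \Re p,\qquad -\Im p,\qquad \kappa\ell-\Re p,\qquad \kappa\ell+\Im p
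\]
are twisted.
\end{proposition}

We need one lemma for each of them.

\begin{lemma}\label{lem:exchange}
Let $h$ be twisted, with constant $\delta$. Let $u,u',v,v'$ be words such that
$|u|=|u'|$, $|v|=|v'|$, $\wt u<\wt{u'}$ and $v<v'$. Then, for all $t\in J$,
\[
h_{uv}(t)+h_{u'v'}(t)-h_{uv'}(t)-h_{u'v}(t)\ge0 .
\]
If $u$ ends with $\za$ and $u'$ ends with $\zb$, the left side is at least
$\delta\,(N_{v'}(t)-N_v(t))$.
\end{lemma}

\begin{proof}
The left side equals $D(N_{v'}(t))-D(N_v(t))$, where $D=h_{u'}-h_u$. Write
$u=u_1\za s$ and $u'=u_2\zb s$. The common suffix cancels, and
$D=(h_{u_2\zb}-h_{u_1\za})\circ N_s$. So $D$ is increasing, and $D'\ge\delta$ if $s$
is empty. Finally $N_v(t)<N_{v'}(t)$ by \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flip}]
The reversal of $\za\zb z$ is conjugate to $\zb\za\wt z$. Therefore
\[
E_h(\za\zb z)=h[\za\zb z]+h[\zb\za\wt z]
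\qquad\text{and}\qquad
E_h(\zb\za z)=h[\zb\za z]+h[\za\zb\wt z].
\]
The difference changes sign when $z$ is replaced by $\wt z$, and it vanishes when
$z=\wt z$. So we may assume that $z>\wt z$. By \eqref{eq:order}, the number
$\delta'=\min N_z(J)-\max N_{\wt z}(J)$ is positive.

Fix $t\in J$ and $n\ge1$. Cut the two words $(\za\zb z)^n$ and $(\zb\za\wt z)^n$ into
$2n$ blocks:
\[
\za\zb\,|\,z\,|\,\za\zb\,|\,z\,|\cdots|\,z
\qquad\text{and}\qquad
\zb\za\,|\,\wt z\,|\,\zb\za\,|\,\wt z\,|\cdots|\,\wt z .
\]
For $k=1,\dots,2n-1$ in turn, exchange the suffixes of the two current words which
follow the $k$-th cut. At the end, the two words are $(\za\zb\wt z)^n$ and
$(\zb\za z)^n$. We follow the sum $h_w(t)+h_{w'}(t)$, where $w$ and $w'$ are the
current words. The first $k-1$ exchanges do not alter the two pairs of blocks which
meet at the $k$-th cut.

If $k$ is odd, these pairs are $\zb\za\,|\,\wt z$ and $\za\zb\,|\,z$. We apply
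Lemma~\ref{lem:exchange} with $u|v$ the word containing the first pair and $u'|v'$ the
other word. Here $u$ ends with $\za$ and $u'$ ends with $\zb$, while $v$ begins with
$\wt z$ and $v'$ begins with $z$. So the sum drops by at least $\delta\delta'$.

If $k$ is even, the pairs are $z\,|\,\za\zb$ and $\wt z\,|\,\zb\za$. With the same
convention, $\wt u$ begins with $\wt z$ and $\wt{u'}$ begins with $z$, while $v$ begins
with $\za$ and $v'$ begins with $\zb$. So the sum does not increase.

Altogether,
\[
h_{(\za\zb z)^n}(t)+h_{(\zb\za\wt z)^n}(t)\ \ge\
h_{(\za\zb\wt z)^n}(t)+h_{(\zb\za z)^n}(t)+n\delta\delta' .
\]
Divide by $n$ and let $n\to\infty$. By \eqref{eq:bounded}, we get
$E_h(\za\zb z)\ge E_h(\zb\za z)+\delta\delta'$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $h$ be a real-valued potential with $h_\za'(J)\subset[-a,a^*]$ and
$h_\zb'(J)\subset[b^*,b]$, where $a,b>0$. If $b^*-a^*>0.04\,a+0.18\,b$, then $h$ is
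twisted.
\end{lemma}

\begin{proof}
Since $a^*<b^*$, both $h_\za'$ and $h_\zb'$ take their values in $[-a,b]$. For a word
$u$ and a letter $c$, we have $h_{uc}'=h_c'+N_c'\cdot(h_u'\circ N_c)$. By
\eqref{eq:contraction} and induction, $h_u'(J)\subset[-a/0.85,\,b/0.85]$ for every $u$.
Using the same identity once more,
\[
h_{v\zb}'-h_{u\za}'\ \ge\ \Big(b^*-\frac{0.031\,a}{0.85}\Big)-\Big(a^*+\frac{0.15\,b}{0.85}\Big)
\ \ge\ b^*-a^*-0.04\,a-0.18\,b>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
We have $\ell_\za'(t)=-1/(3-t)$ and $\ell_\zb'(t)=2/(5+2t)$. This gives the first row of
the table below, and shows that $\kappa\ell_\za'\in[-1.24,-1.21]$ and
$\kappa\ell_\zb'\in[1.09,1.12]$. The second and third rows are
Lemma~\ref{lem:appendix} in the appendix. The last two rows follow by adding intervals.
\[
\begin{array}{c|cc|cc}
h&[-a,a^*]&[b^*,b]&b^*-a^*&0.04\,a+0.18\,b\\ \hline
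\ell&[-0.387,-0.381]&[0.343,0.347]&0.724&<0.08\\
\Re p&[-1.20,-0.70]&[-0.16,0.74]&0.54&<0.19\\
-\Im p&[-0.50,0.22]&[0.78,1.60]&0.56&<0.31\\
\kappa\ell-\Re p&[-0.54,-0.01]&[0.35,1.28]&0.36&<0.26\\
\kappa\ell+\Im p&[-1.46,-0.71]&[-0.51,0.34]&0.20&<0.12
\end{array}
\]
Lemma~\ref{lem:criterion} applies to each row.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:extremal}}\label{sec:proofs}

A function $G:\N^2\to\R$ is \emph{sublinear} if $G(n\bx)=nG(\bx)$ and
$G(\bx+\by)\le G(\bx)+G(\by)$ for all $n\in\N$ and $\bx,\by\in\N^2$.

\begin{proposition}\label{prop:minimizers}
Let $h$ be a twisted potential and let $\bx\in\N^2\setminus\{0\}$. Among the words with
Parikh vector $\bx$, those minimizing $E_h$ are exactly the conjugates of $w_\bx$.
Moreover, the function $\bx\mapsto E_h(w_\bx)$, extended by $0$ at the origin, is
sublinear.
\end{proposition}

\begin{proof}
Let $w$ be a minimizer and consider a factorization
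${}^\infty w^\infty=\wt x\,\za\zb\,y$. It determines a conjugate $\za\zb z$ of $w$, and
\[
y=z\,\za\zb\,z\,\za\zb\cdots,\qquad x=\wt z\,\zb\za\,\wt z\,\zb\za\cdots .
\]
The word $\zb\za z$ also has Parikh vector $\bx$. So $z\le\wt z$ by
Proposition~\ref{prop:flip}, and therefore $y<x$. In the same way, a factorization
$\wt x\,\zb\za\,y$ determines a conjugate $\zb\za z$ with $z\ge\wt z$, and then $y>x$.
Thus ${}^\infty w^\infty$ has the Markoff property, and $w$ is conjugate to $w_\bx$.
Conjugate words have the same energy, so the first claim follows.

Homogeneity follows from $w_{n\bx}=w_\bx^n$. By the first claim and \eqref{eq:bounded},
\[
nE_h(w_{\bx+\by})=E_h(w_{n\bx+n\by})\le E_h(w_\bx^nw_\by^n)
=nE_h(w_\bx)+nE_h(w_\by)+O(1).
\]
Letting $n\to\infty$ gives subadditivity.
\end{proof}

Until the end of the proof of Proposition~\ref{prop:imaginary}, we fix $r\in[0,r_0]$ and
write
\[
L(\bx)=L(w_\bx),\qquad K(\bx)=\Re Z_r(w_\bx),\qquad M(\bx)=\Im Z_r(w_\bx).
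\]
By Propositions~\ref{prop:five} and~\ref{prop:minimizers},
\begin{equation}\label{eq:sublinear}
L,\quad K,\quad -M,\quad \kappa L-K\quad\text{and}\quad\kappa L+M\quad\text{are sublinear.}
\end{equation}
For $L$, this is the theorem of McShane and Rivin \cite{MR95} on the modular torus. To use
\eqref{eq:sublinear}, we need some information at the three vectors $\be_\za=(1,0)$,
$\be_\zb=(0,1)$ and $\bd=(1,1)$. The traces of $\mu(\za)$, $\mu(\zb)$ and $\mu(\za\zb)$
are $3$, $6$ and $15$, so that
\[
L(\be_\za)=1.92484\ldots,\qquad L(\be_\zb)=3.52549\ldots,\qquad L(\bd)=5.40715\ldots
\]

\begin{lemma}\label{lem:length}
The following inequalities hold.
\begin{enumerate}
\item For all $\bx\in\N^2$, we have $L(\bx+\be_\za)-L(\bx)>L(\be_\za)-0.045>0$ and
$L(\bx+\be_\zb)-L(\bx)>0$.
\item For each letter $c$, there is $\lambda_c>1.9$ such that
$L(\be_c)-\lambda_c<0.0063$ and
\[
L(m\bd+k\be_c)\ge mL(\bd)+k\lambda_c\qquad\text{for all }m,k\in\N.
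\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u,v)$ be one of the four pairs in the table below, and let $\mathbf u,\mathbf v$ be
their Parikh vectors. Each word $u^nv$ is conjugate to a Christoffel word. Let
$\varepsilon$ be the largest eigenvalue of $\mu(u)$. By the Cayley--Hamilton theorem,
$\tr\mu(u^nv)\sim\gamma\varepsilon^n$ as $n\to\infty$, where
\[
\gamma=\frac{\tr\mu(v)}2+
\frac{2\tr\mu(uv)-\tr\mu(u)\tr\mu(v)}{2\sqrt{(\tr\mu(u))^2-4}} .
\]
Hence $L(n\mathbf u+\mathbf v)-nL(\mathbf u)$ tends to $\lambda=2\log\gamma$. The values are
as follows.
\[
\begin{array}{c|c|c|c}
(u,v)&\tr\mu(uv)&\gamma&\lambda\\ \hline
(\zb,\za)&15&3/2+3/(2\sqrt2)&1.8805\ldots\\
(\za,\zb)&15&3+6/\sqrt5&3.475\ldots\\
(\za\zb,\za)&39&3/2+33/(2\sqrt{221})&1.9186\ldots\\
(\za\zb,\zb)&87&3+42/\sqrt{221}&3.524\ldots
\end{array}
\]
In the last row, $L(\be_\zb)-\lambda<0.002$. For $k\ge1$ and $n$ large, we have
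$k(n\mathbf u+\mathbf v)=(m\mathbf u+k\mathbf v)+(kn-m)\mathbf u$. Applying the sublinear
function $L$ and letting $n\to\infty$, we get
\begin{equation}\label{eq:tangent}
L(m\mathbf u+k\mathbf v)\ge mL(\mathbf u)+k\lambda,
\end{equation}
which also holds for $k=0$. The last two rows give (2).

By sublinearity, $m\mapsto L(m,n)$ is convex. So
$L(m+1,n)-L(m,n)\ge L(1,n)-L(0,n)>1.88$, by \eqref{eq:tangent} and the first row. This is
the first inequality in (1). The second is obtained in the same way from the second row.
\end{proof}

\begin{lemma}\label{lem:values}
We have $M(\be_\za)=M(\be_\zb)=0$, $K(\be_\za)>0.149$, $K(\be_\zb)<0$ and $M(\bd)>0.068$.
\end{lemma}

\begin{proof}
We use \eqref{eq:coefficients} throughout. The multiset $X(\za)$ consists of the golden
ratio and its inverse, and $X(\zb)$ consists of $\sqrt2$, $1+\sqrt2$ and their inverses.
Since $\theta(1/\xi)=-\theta(\xi)$ and $P_r$ has real coefficients, $Z_r(\za)$ and
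$Z_r(\zb)$ are real.

At the golden ratio, $\zeta=(2+i)/\sqrt5$. So $\cos3\theta=2/5^{3/2}>0.1788$ and
$\cos5\theta=-38/5^{5/2}>-0.68$. Hence
\[
K(\be_\za)=4\Re P_r(\zeta)\ge
4\Big(\frac{0.1788}3-\frac{0.144\cdot0.68}5-\frac{0.018}7\Big)>0.149 .
\]
The angles $\theta(\sqrt2)$ and $\theta(1+\sqrt2)$ are $19.47\ldots^\circ$ and $45^\circ$.
The two values of $\cos3\theta$ add up to less than $-0.18$, and both values of
$\cos5\theta$ are negative. Hence $K(\be_\zb)\le4(-0.06+2\cdot0.018/7)<0$.

Finally, $X(\za\zb)=X(\zb\za)$ consists of the following six numbers, with angles rounded
to $0.001^\circ$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc|cc}
\xi&\frac{\sqrt{221}+9}{10}&\frac{\sqrt{221}-11}{10}&\frac{\sqrt{221}-1}{10}
&\frac{\sqrt{221}-5}{14}&\frac{\sqrt{221}+9}{14}&\frac{\sqrt{221}-1}{22}\\ \hline
\theta(\xi)&44.532^\circ&-47.726^\circ&18.403^\circ&-19.654^\circ&29.208^\circ&-25.556^\circ
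\end{array}
\]
Over these six angles, $\sum\sin3\theta>0.115$ and $\sum\sin5\theta>-0.047$. For the higher
terms, group the angles into the three pairs $(\theta,\theta')$ shown in the table, and use
$|\sin k\theta+\sin k\theta'|\le k|\theta+\theta'|$. The three numbers $|\theta+\theta'|$ add
up to less than $8.1^\circ$, hence to less than $0.142$ radians. Thus
\[
M(\bd)\ge2\Big(\frac{0.115}3-\frac{0.144\cdot0.047}5-0.018\cdot0.142\Big)>0.068.\qedhere
\]
\end{proof}

The ratios $K/L$ and $M/L$ are homogeneous of degree $0$, so they depend only on the slope.

\begin{proposition}\label{prop:real}
The ratio $K/L$ is a strictly decreasing function of the slope.
\end{proposition}

\begin{proof}
Let $\bx\in\N^2$. Since $K$ is sublinear, $K(\bx+\be_\zb)\le K(\bx)+K(\be_\zb)<K(\bx)$. Since
$\kappa L-K$ is sublinear, Lemmas~\ref{lem:length} and~\ref{lem:values} give
\[
K(\bx+\be_\za)-K(\bx)\ge K(\be_\za)+\kappa\big(L(\bx+\be_\za)-L(\bx)-L(\be_\za)\big)
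>0.149-3.2\cdot0.045>0 .
\]
So adding $\be_\za$ increases $K$, adding $\be_\zb$ decreases $K$, and adding either of them
increases $L$.

Now let $\alpha(\bx)<\alpha(\by)$. We show that $K(\bx)/L(\bx)>K(\by)/L(\by)$. This is clear if
$K(\bx)>0>K(\by)$. If $K(\by)\ge0$, then $\by$ is not a multiple of $\be_\zb$. After rescaling
both vectors, we may assume that $\by=\bx+k\be_\zb$ with $k\ge1$. Then $K(\bx)>K(\by)\ge0$ and
$0<L(\bx)<L(\by)$, which gives the inequality. If $K(\bx)\le0$, then $\bx$ is not a multiple of
$\be_\za$, and we may assume that $\bx=\by+k\be_\za$ with $k\ge1$. Then $K(\by)<K(\bx)\le0$ and
$0<L(\by)<L(\bx)$, which gives it again.
\end{proof}

\begin{proposition}\label{prop:imaginary}
The ratio $M/L$ is nonnegative. As a function of the slope, it is strictly increasing on
$\Q\cap[0,\frac12]$ and strictly decreasing on $\Q\cap[\frac12,1]$.
\end{proposition}

\begin{proof}
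Put $\beta=M(\bd)/L(\bd)$. Then $\beta>0.068/5.41>0.012$. A nonzero vector $\bx$ of slope other
than $\frac12$ can be written $\bx=m\bd+k\be_c$, with $c$ a letter, $m\ge0$ and $k\ge1$. Since
$-M$ is sublinear and $M(\be_c)=0$, we have $M(\bx)\ge mM(\bd)\ge0$. Since $\kappa L+M$ is
sublinear, Lemma~\ref{lem:length} gives
\[
M(\bx)\le mM(\bd)+\kappa\big(mL(\bd)+kL(\be_c)-L(\bx)\big)
\le mM(\bd)+k\kappa\big(L(\be_c)-\lambda_c\big).
\]
Moreover $\kappa(L(\be_c)-\lambda_c)<3.2\cdot0.0063<0.012\cdot1.9<\beta\lambda_c$. Therefore
\[
M(\bx)<\beta\big(mL(\bd)+k\lambda_c\big)\le\beta L(\bx).
\]
So $M/L$ has a strict maximum at slope $\frac12$.

Now let $\alpha(\by)$ lie strictly between $\alpha(\bx)$ and $\frac12$. After rescaling $\by$, we
have $\by=a\bx+b\bd$ with positive integers $a,b$. Put $\beta'=M(\bx)/L(\bx)$, so that
$0\le\beta'<\beta$. As $-M$ and $L$ are sublinear,
\[
M(\by)\ge aM(\bx)+bM(\bd)>\beta'\big(aL(\bx)+bL(\bd)\big)\ge\beta'L(\by).\qedhere
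\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:values} and Propositions~\ref{prop:real} and~\ref{prop:imaginary} hold for every
$r\in[0,r_0]$. We integrate them against the weight $\omega$ of
Proposition~\ref{prop:average}. The inequalities remain strict, because $\omega$ is continuous,
nonnegative and not identically zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interlacing}]
For each node $u.v$, we have $\alpha(u)<\alpha(uv)<\alpha(v)$, by induction on the depth. So
Theorem~\ref{thm:main}(1) settles the real part. A node other than the root is $\za.\za\zb$,
$\za\zb.\zb$ or a descendant of one of them. Hence the slopes of $u$, $uv$ and $v$ all lie in
$[0,\frac12]$ or all lie in $[\frac12,1]$. Parts (2) and (3) of the theorem settle the imaginary
part.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonreal}]
Distinct Christoffel words have distinct slopes, so injectivity follows from
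Theorem~\ref{thm:main}(1). For the inequalities, compare $w$ with $\za$ and $\za\zb$ if
$\alpha(w)<\frac12$, and with $\za\zb$ and $\zb$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Conjugate words have the same value. Let $w$ have Parikh vector $\bx$ and not be conjugate to
$w_\bx$. Proposition~\ref{prop:minimizers}, applied to $-\Im p$ and to $\ell$, gives
$\Im Z_r(w)<\Im Z_r(w_\bx)$ and $L(w)>L(w_\bx)$. Also $\Im Z_r(w_\bx)\ge0$ by
Proposition~\ref{prop:imaginary}. So $\Im Z_r(w)/L(w)<\Im Z_r(w_\bx)/L(w_\bx)$ for every
$r\in[0,r_0]$, and Proposition~\ref{prop:average} concludes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} describes completely how the real and imaginary parts of $\val$ vary with
the slope on the Markoff tree. With Theorem~\ref{thm:extremal}, it also shows that
$\Im\val(w)\le\Im\val(\za\zb)$ for every nonempty word $w$, balanced or not.

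The injectivity in Corollary~\ref{cor:nonreal} says nothing about the injectivity of
$w\mapsto\mu(w)_{12}$, that is, about the uniqueness conjecture for Markoff numbers. Indeed,
$\val$ is a ratio and depends only on the slope, whereas Markoff numbers grow with the length of
the word.

Our estimates hold on the interval $J$, and so they only concern continued fractions made of the
blocks $1,1$ and $2,2$. For a general real quadratic $\xi$, Kaneko's bound $|\Im\val(\xi)|<1$
remains open, as does the conjecture of Kaneko and Shigeki on when $\val(\xi)$ is real, see
\cite{Mat26}. The proof of Proposition~\ref{prop:average} works for every product of $T$ and $V$
containing both factors, which suggests the following question.

\begin{question}
Which closed geodesic, or more generally which invariant measure of the geodesic flow on the
modular surface, maximizes the mean of $\Im j$?
\end{question}

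\section{Appendix: bounds for the derivative of the potential $p$}

\begin{lemma}\label{lem:appendix}
For all $r\in[0,r_0]$ and $t\in J$, we have
\begin{align*}
\Re p_\za'(t)&\in[-1.20,-0.70],& \Re p_\zb'(t)&\in[-0.16,0.74],\\
\Im p_\za'(t)&\in[-0.22,0.50],& \Im p_\zb'(t)&\in[-1.60,-0.78].
\end{align*}
\end{lemma}

\begin{proof}
Since $\theta'(\xi)=2/(1+\xi^2)$, Equation~\eqref{eq:F} gives
\begin{equation}\label{eq:derivative}
p_c'=2i\sum_{\chi\in\Xcal_c}S_\chi,\qquad\text{where}\quad
S_\chi=W_\chi\,F_r\big(e^{i\theta(\chi)}\big)\quad\text{and}\quad W_\chi=\frac{\chi'}{1+\chi^2}.
\end{equation}
For each of the six functions $\chi$, both $\theta(\chi)$ and $W_\chi$ are monotone on $J$.
Evaluating them at the ends of $J$ gives the following ranges. All angles are in degrees.
\[
\begin{array}{c|c|cc}
\chi&1/W_\chi&\theta(\chi)&W_\chi\\ \hline
1/(1-t)&1+(1-t)^2&[26.5,\,29.3]&[0.723,\,0.745]\\
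1/(2-t)&1+(2-t)^2&[-26.6,\,-25.5]&[0.276,\,0.285]\\ \hline
t&1+t^2&[-48.2,\,-45]&[0.853,\,0.873]\\
1+t&1+(1+t)^2&[18.2,\,19.5]&[0.333,\,0.344]\\
2+t&1+(2+t)^2&[44.4,\,45]&[0.146,\,0.150]\\
(2+t)/(3+t)&(2+t)^2+(3+t)^2&[-19.7,\,-19.4]&[0.057,\,0.059]
\end{array}
\]
In all cases $18^\circ\le|\theta|\le49^\circ$, so $-0.14\le\cos2\theta\le0.81$. For
$0\le\rho\le0.072$, the number $|1-\rho e^{2i\theta}|^2=1-2\rho\cos2\theta+\rho^2$ therefore lies
in $[0.888,\,1.026]$, and it is at least $1$ when $|\theta|\ge45^\circ$. The argument of
$(1-\rho e^{2i\theta})^{-1}$ is zero or has the sign of $\theta$, and its absolute value is at most
$\arcsin0.072<4.2^\circ$. Taking $\rho=r_0^2$ and $\rho=r^2$ in \eqref{eq:F}, we obtain:
\begin{itemize}
\item $0.97\le|F_r(e^{i\theta})|\le1.13$, and $|F_r(e^{i\theta})|\le1$ when $|\theta|\ge45^\circ$;
\item $\arg F_r(e^{i\theta})$ lies between $3\theta$ and $3\theta+8.4^\circ\operatorname{sgn}\theta$.
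\end{itemize}
This gives the ranges of $|S_\chi|$ and $\arg S_\chi$ below, and these give the last two columns.
The bound $|F_r|\le1$ is used only for $\chi=t$.
\[
\begin{array}{c|cc|cc}
\chi&|S_\chi|&\arg S_\chi&\Re S_\chi&\Im S_\chi\\ \hline
1/(1-t)&[0.70,0.85]&[79,97]&[-0.11,0.17]&[0.68,0.85]\\
1/(2-t)&[0.26,0.33]&[-89,-76]&[0,0.08]&[-0.33,-0.25]\\ \hline
\text{sum over }\Xcal_\za&&&[-0.11,0.25]&[0.35,0.60]\\ \hline\hline
t&[0.82,0.88]&[-153,-135]&[-0.79,-0.57]&[-0.63,-0.37]\\
1+t&[0.32,0.39]&[54,67]&[0.12,0.23]&[0.25,0.36]\\
2+t&[0.14,0.17]&[133,144]&[-0.14,-0.09]&[0.08,0.13]\\
(2+t)/(3+t)&[0.05,0.07]&[-68,-58]&[0.01,0.04]&[-0.07,-0.04]\\ \hline
\text{sum over }\Xcal_\zb&&&[-0.80,-0.39]&[-0.37,0.08]
\end{array}
\]
By \eqref{eq:derivative}, $\Re p_c'=-2\sum\Im S_\chi$ and $\Im p_c'=2\sum\Re S_\chi$. The lemma
follows.
\end{proof}

\end{document}
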